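\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Steep slopes stabilize the edges of banded vegetation patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the upper and lower edges of vegetation zones in the advection-autocatalysis model of Samuelson, Singer, Weinburd, and Scheel, who constructed these fronts and left their stability open. We prove that every edge with hyperbolic end states is spectrally stable in the plane, and nonlinearly stable on the line, once the advection speed exceeds a fixed multiple of $\max\{1,s\}$, where $s$ is the speed of the edge. Some condition on the slope is necessary: slow lower edges on gentle slopes are unstable. The proof rests on two Hardy inequalities, which we verify along the entire family of profiles using phase plane arguments.
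\end{abstract}

\section{Edges of vegetation bands --- a model and the question of stability}

On a dry hillside, a vegetation zone gains ground at its upper edge and dies back at its lower edge. Models describe both edges as traveling fronts. These fronts can account for observed migration only if they are stable, both along the slope and across it.

Rigorous results in this direction typically exploit a separation of scales. Bastiaansen, Carter, and Doelman \cite{bcd} prove planar spectral stability of fronts, stripes, and gaps under strong advection in a variant of Klausmeier's model \cite{kl} with finite carrying capacity. Their profiles consist of slow segments and of fronts of a scalar bistable equation. Carter \cite{car} uses formal asymptotics to study transverse long-wave instabilities in general slow-fast systems, assuming one-dimensional stability. For undercompressive shocks in conservation laws, nonlinear stability is known under a spectral hypothesis \cite{hz,yz}, which must be checked separately for each profile.

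\paragraph{The model.}
Samuelson, Singer, Weinburd, and Scheel \cite{ssws} proposed the closed system
\begin{equation}\label{e:rd}
\tilde b_t=\Delta\tilde b+\tilde b^2\tilde w-\tilde b,\qquad
\tilde w_t=c\tilde w_x-\tilde b^2\tilde w+\tilde b,
\end{equation}
for biomass $\tilde b$ and nutrients $\tilde w$, where $c>0$ measures the slope. Their main theorems establish global curves of upper and lower edges, which they interpret as undercompressive shocks. Their evidence for stability is numerical, and we are not aware of a subsequent proof. The slow-fast approach does not apply directly, because $c$ scales out of the traveling-wave equation. Even at $c=\infty$, the two components are coupled at order one across the whole front.

\paragraph{Main contributions.}
Our results, stated precisely in Section \ref{s:res}, are the following.
\begin{enumerate}
\item \emph{Steep slopes:} there is one constant $K$ such that every edge with hyperbolic end states and speed $s$ is spectrally stable for $c\ge K\max\{1,s\}$, for all transverse wavenumbers.
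\item \emph{Asymptotic phase:} on the line, these edges are nonlinearly stable and converge exponentially, in a weighted norm, to a translate.
\item \emph{Gentle slopes:} every such lower edge with $s+c$ small has a positive real eigenvalue.
\end{enumerate}
Several tools are classical. Exponential weights go back to Sattinger \cite{sat}, division by the translation mode is familiar from scalar fronts \cite{fm}, and integrated variables are standard for viscous shocks \cite{go}. The nonlinear argument uses the two-norm method of \cite{pw,gls}. The new ingredients are variables that reduce the eigenvalue problem to a scalar Hardy inequality, and uniform bounds on the profiles that verify this inequality. For lower edges, the reduction is carried out for the adjoint problem.

\paragraph{Outline.}
Section \ref{s:lin} introduces edges and their linearization. We state and interpret the theorems in Section \ref{s:res}, prove them in Section \ref{s:p}, and list open problems in Section \ref{s:d}.

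\section{Edges, constant states, and the linearization}\label{s:lin}

In a frame moving with speed $s>0$, set $\eps=1/(s+c)$, $b=\eps^{1/2}\tilde b$, and $w=\eps^{-1/2}\tilde w$. Then $\eps s<1$ and
\begin{equation}\label{e:pde}
b_t=\Delta b+sb_x+b^2w-b,\qquad \eps w_t=w_x-b^2w+b .
\end{equation}
Profiles $Q=(b,w)(x)$ solve $b'+sb+w=\theta$, $w'=b^2w-b$, for a constant $\theta>0$. Hence
\begin{equation}\label{e:tw}
b''+(s-b^2)b'=g(b):=b-\theta b^2+sb^3 .
\end{equation}
For $\theta^2>4s$, we have $g=b(1-b/b_-)(1-b/b_+)$ with $0<b_-<b_+$, and both $0$ and $b_+$ are saddles.

Throughout, an \emph{upper edge} is a solution with $\theta^2>4s$, $b'<0$, $b(-\infty)=b_+$, and $b(\infty)=0$. A \emph{lower edge} has $b'>0$ and the two limits exchanged. These are the fronts of \cite[Theorems 1 and 2]{ssws} that lie off the saddle-node curve $\theta^2=4s$. They include upper edges with $s\to\infty$, and lower edges with $s\to0$ as $\theta$ decreases to some $\theta_0\in(1,2]$.

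\paragraph{Notation and decay rates.}
Along an edge, we write
\[
q=b^2,\qquad a=2bw-1,\qquad p=|b'|,\qquad \gamma=p/b,\qquad \rho(x)=\exp\int_0^x(s-q).
\]
We often view $p$ as a function of $b\in[0,b_+]$. Let $q_+=b_+^2$ and $\alpha=b_-/b_+=1/(sq_+)<1$. Define $\gamma_0,A,\mu>0$ by
\[
\gamma_0^2=s\gamma_0+1,\qquad (\nu-A)(\nu+\mu)=\nu^2+(q_+-s)\nu+1-sq_+ .
\]
Then $\gamma_0>\max\{1,s\}$ and
\begin{equation}\label{e:rates}
s-A=q_+-\mu=\frac1{s+\mu}=\frac1{q_++A}>0 .
\end{equation}
Upper edges converge at rate $\mu$ as $x\to-\infty$ and at rate $\gamma_0$ as $x\to\infty$. For lower edges, the rates are $1/\gamma_0$ and $A$.

\paragraph{The linearization.}
Perturbations with transverse wavenumber $\ell\in\R$ are governed by
\[
\mathcal L_\ell\begin{pmatrix}B\\W\end{pmatrix}=
\begin{pmatrix}B''+sB'-\ell^2B+aB+qW\\ \eps^{-1}(W'-aB-qW)\end{pmatrix}.
\]
We fix $\eta=A/2$ and consider $\mathcal L_\ell$ on $L^2_\eta=\{U:\rme^{\eta x}U\in L^2\}$, with domain $H^2_\eta\times H^1_\eta$. For $\Re\lambda\ge0$, put $\Lambda=\lambda+\ell^2$ and $\delta=\eps\lambda/\Lambda$, with $\delta=0$ if $\Lambda=0$. The eigenvalue problem becomes
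\begin{equation}\label{e:ev}
B''+sB'+aB+qW=\Lambda B,\qquad W'-aB-qW=\delta\Lambda W,
\end{equation}
where
\[
\Re\Lambda\ge0,\qquad \Re(\delta\Lambda)\ge0,\qquad |\delta|\le\eps .
\]
Modes $\rme^{-\nu x}$ satisfy $\Lambda=\nu^2-s\nu-1$ or $\nu=-\eps\lambda$ at the bare state. At the vegetated state, they satisfy
\begin{equation}\label{e:disp}
\Lambda=\nu^2-s\nu+1-\frac{q_+}{\nu+q_++\eps\lambda}.
\end{equation}
The next lemma is the sideband criterion $\tilde b^2>1+c$ of \cite[\S2]{ssws}, in the strict form that we need.

\begin{Lemma}[Stable vegetation]\label{l:const}
Let $\ell=0$ and $q_+>1+\eps(1-s)$. For $\nu=\rmi\omega$ with $\omega\in\R\setminus\{0\}$, all solutions of \eqref{e:disp} have $\Re\lambda<0$. The branch through the origin satisfies $\Re\lambda=-d_{\rm eff}\omega^2+\rmO(\omega^4)$ with $d_{\rm eff}>0$.
\end{Lemma}

\begin{proof}
With $\zeta=\nu+\eps\lambda$, we have $\lambda=\nu^2-s\nu+\zeta/(q_++\zeta)$. If $\Re\lambda\ge0$, imaginary parts give $(1-\eps/q_+)|\Im\zeta|\le(1-\eps s)|\omega|$. Real parts then give
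\[
\Big(1-\frac\eps{q_+}\Big)\Re\lambda\le-\omega^2\Big(1-\frac{(1-\eps s)^2}{(q_+-\eps)^2}\Big)<0,
\]
a contradiction. On the branch through the origin, the two sides of the first inequality in this display agree up to $\rmO(\omega^4)$.
\end{proof}

\section{Stability and instability of edges}\label{s:res}

\subsection{Statement of results}

\begin{Theorem}[Spectral stability]\label{t:s}
There is an absolute constant $K\ge2$ such that the following holds for every upper or lower edge and every $c\ge K\max\{1,s\}$. For each $\ell\in\R$, the spectrum of $\mathcal L_\ell$ on $L^2_\eta$ lies in $\{\Re\lambda<0\}$, except for an algebraically simple eigenvalue $\lambda=0$ when $\ell=0$.
\end{Theorem}

Write $\|U\|_\eta=\|\rme^{\eta x}U\|_{H^1}$.

\begin{Theorem}[Nonlinear stability]\label{t:n}
Let $Q$ and $c$ be as in Theorem \ref{t:s}. There are $C,\kappa>0$ such that, whenever
\[
E_0=\|U_0-Q\|_{L^1}+\|U_0-Q\|_{H^1}+\|U_0-Q\|_\eta
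\]
is sufficiently small, the solution $U$ of \eqref{e:pde} on the line with $U(0)=U_0$ is global. Moreover, for some $|\sigma_\infty|\le CE_0$,
\[
\|U(t)-Q(\cdot-\sigma_\infty)\|_\eta\le CE_0\rme^{-\kappa t},\qquad
\|U(t)-Q(\cdot-\sigma_\infty)\|_{H^1}\le CE_0 .
\]
For upper edges, the second bound improves to $CE_0(1+t)^{-1/4}$.
\end{Theorem}

\begin{Theorem}[Instability]\label{t:i}
There is $c_0>0$ such that, for every lower edge with $s+c\le c_0$, the operator $\mathcal L_0$ has an eigenvalue in $[\frac12,4]$, with eigenfunction in $L^2\cap L^2_\eta$.
\end{Theorem}

\subsection{Interpretation}

\paragraph{The slope condition.}
Lower edges have $s<3/2$ by Lemma \ref{l:low}, so one threshold for $c$ covers all of them. For upper edges, Lemma \ref{l:up} gives $s^3<\theta^2=\tilde w_+^2(s+c)$, where $\tilde w_+$ is the unscaled nutrient level uphill. The hypothesis of Theorem \ref{t:s} therefore follows from $c\ge K\sqrt{1+K}\max\{1,\tilde w_+\}$. It holds, in particular, in the regime of strong advection at a fixed nutrient level.

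\paragraph{Decay behind the edge.}
The weight discounts perturbations that have moved downhill. Behind an upper edge, these perturbations spread diffusively in the vegetation. Behind a lower edge, excess nutrient is transported over bare soil without decay. This explains the two different $H^1$ bounds.

\section{Analysis --- stability proofs}\label{s:p}

We first estimate the profiles, and then treat the essential spectrum and the eigenvalue zero. Sections \ref{s:up} and \ref{s:low} exclude all other eigenvalues, which completes the proof of Theorem \ref{t:s}. Up to that point, $C$ and $\rmO(\cdot)$ refer to absolute constants.

\subsection{Geometry of the profiles}

Let $\xi=b/b_+$ and $G=g/b=(1-\xi)(1-\xi/\alpha)$. By \eqref{e:tw},
\[
p_b=\pm(s-q)+G/\gamma,
\]
with the upper sign for upper edges. We compare $p$ with the parabolas $P=\kappa b(1-\xi)$, $\kappa>0$. At an interior point where $p=P$, we have $(P-p)_b=E_\kappa(\xi)$, where
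\[
E_\kappa(\xi)=\kappa(1-2\xi)\pm(q_+\xi^2-s)-\frac{1-sq_+\xi}{\kappa}.
\]
The endpoint values are
\[
\begin{array}{lll}
\text{upper edge:}&\kappa E_\kappa(0)=(\kappa-\gamma_0)(\kappa+1/\gamma_0),&\kappa E_\kappa(1)=(\mu-\kappa)(\kappa+A),\\[2pt]
\text{lower edge:}&\kappa E_\kappa(0)=(\kappa-1/\gamma_0)(\kappa+\gamma_0),&\kappa E_\kappa(1)=(A-\kappa)(\kappa+\mu).
\end{array}
\]
When these values are nonzero, $P-p$ has the sign of $E_\kappa(0)$ near $b=0$ and the sign of $-E_\kappa(1)$ near $b=b_+$. Inspecting the first point of contact, we conclude that
\begin{equation}\label{e:bar}
E_\kappa\ \text{has a zero in }[0,1]\ \text{for every }\kappa>0 .
\end{equation}

For upper edges, a dot denotes differentiation in $\tau=-x$. With $h=\dot w/p=p_b-s$, the profile equations give
\begin{equation}\label{e:h}
p=sb+w-\theta,\qquad \dot h=-a-h(q+s+h),\qquad a=1-2h\gamma .
\end{equation}

\begin{Lemma}[Upper edge]\label{l:up}
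Along an upper edge, set $d=\gamma-p_b$ and $k=q(q-\gamma-d)/(q+\gamma)$. Then:
\begin{enumerate}
\item $\mu\ge\gamma_0$, $\ \gamma\ge\gamma_0(1-\xi)$, $\ \max\{\gamma_0,\frac32\}<q_+\le2\gamma_0^2/s$, and $s>\frac14$;
\item $d>0$ and $p_b>-q$;
\item $k^2\le0.81\,(s^2+4sd)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Here $E_\kappa$ is convex. If $\mu<\kappa<\gamma_0$, it is negative at both endpoints, contradicting \eqref{e:bar}. Hence $\mu\ge\gamma_0$, and \eqref{e:rates} gives $q_+>\mu+1/(2\mu)\ge\frac32$.

For $\kappa<\gamma_0$, we have $p>P$ near both endpoints, and $E_\kappa$ changes sign once, from negative to positive. An excursion of $p$ below $P$ would begin at a point with $E_\kappa\ge0$ and end at a later point with $E_\kappa\le0$, which is impossible. Letting $\kappa\uparrow\gamma_0$ gives the bound on $\gamma$.

If $sq_+>2\gamma_0^2$, all coefficients of $E_\kappa$ are positive for $\kappa$ slightly above $\gamma_0$. If $s\le\frac14$, then $q_+>4$, and $\kappa=q_+/2$ gives $E_\kappa/q_+\ge(\xi-\frac12)^2+\frac14-\frac1{16}-\frac18>0$. Both conclusions contradict \eqref{e:bar}.

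(ii) At a zero of $\dot w$ we have $\ddot w=-p<0$, so $w$ has at most one critical point, a maximum. Since $w=\theta$ at $\tau=-\infty$, the function $2w-\theta$ changes sign at most once, from positive to negative. Differentiating $-\gamma d=\dot\gamma=1-bw+s\gamma-\gamma^2$ gives
\[
\frac{\mathrm d}{\mathrm d\tau}(\rho bpd)=\rho b^2p\,(2w-\theta).
\]
Since $\rho bpd$ vanishes at both ends, it is positive.

Next, by \eqref{e:h}, $X=q+p_b$ solves $\dot X+hX=1+2b(sb-\theta)$. The right-hand side is convex in $b$, and equals $1$ at $b=0$ and $-1$ at $b=b_+$. Thus $X\exp\int h$ first increases and then decreases. The limits of $X$ are $\gamma_0>0$ and $q_+-\mu>0$, so $X>0$.

(iii) By (i) and (ii), $\gamma\le\gamma_0<4.6s$. Write $k=qn/(q+\gamma)$, where
\[
n=q-\gamma-d=X-2\gamma=s+G/\gamma-2\gamma .
\]
Suppose first that $n\le0$. By (ii), $-n$ lies in $[\max\{0,\gamma-q\},2\gamma]$. For fixed $q$ and $\gamma$, the expression $k^2-2.8\,sd$ is convex in $n$, so we evaluate it at the endpoints.
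\begin{itemize}
\item At $n=0$, which is an endpoint when $q\ge\gamma$, it is nonpositive.
\item At $n=q-\gamma\le0$, we have $d=0$ and $|k|\le(3-2\sqrt2)\gamma<0.8s$.
\item At $n=-2\gamma$, we have $d=q+\gamma$ and $k^2\le\frac{16}{27}\gamma(q+\gamma)<2.8\,sd$.
\end{itemize}
Hence $k^2\le0.7(s^2+4sd)$.

Now let $n>0$, so that $0<k\le n$. Since $G\le(1-\xi)^2\le\gamma^2$, we have $n\le s-\gamma$, and therefore $d\ge q-s$. If $\gamma\ge s/10$, we are done. Otherwise $\xi>0.9$ by (i), and there are two cases.
\begin{itemize}
\item If $\alpha\ge\frac12$, then $s\gamma_0<sq_+\le2$. Hence $\gamma_0^2<3$ and $s=\gamma_0-1/\gamma_0<\frac23q_+$. This gives $d\ge0.81q_+-s>0.2s$, which suffices because $k\le s$.
\item If $\alpha<\frac12$, we integrate $p_b>-q_+$ to find $\gamma\le q_+(1-\xi)/\xi$. Hence $G/\gamma\le-s\xi(\xi-\alpha)\le-0.36s$, and $k\le0.64s$.\qedhere
\end{itemize}
\end{proof}

For lower edges, define
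\begin{equation}\label{e:adj0}
j=-\frac{w'}p=s+p_b=q+\frac gp,\qquad
\Psi_0=\int_{-\infty}^xq\rho p,\qquad \Phi_0=\Psi_0+\rho p,\qquad \Theta=\frac{\Psi_0}{\Phi_0}\in(0,1).
\end{equation}

\begin{Lemma}[Lower edge]\label{l:low}
Along a lower edge, set $d=q/\Theta-j$. Then:
\begin{enumerate}
\item $A\le1/\gamma_0$ and $s<\frac32$, so that $\gamma_0<2$;
\item $j$ decreases from $\gamma_0$ to $s-A>0$, $\ 0<bw<1$, and $\theta<3$;
\item $s+2d-j\ge mj$, with $m=10^{-3}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Now $E_\kappa$ is concave. If $1/\gamma_0<\kappa<A$, it is positive on $[0,1]$, contradicting \eqref{e:bar}. Next, \eqref{e:rates} and $q_+>1/s$ give $s(s-A)<1$. Hence $s<1/s+1/\gamma_0$, which fails for $s\ge\frac32$.

(ii) We have $w>0$, since $w'<0$ whenever $w\le0$, whereas $w(\infty)>0$. Differentiating the profile equations gives
\[
j''=(q+s-2j)j'+2pJ,\qquad J'=3pj+2bj',\qquad J:=2bj-w .
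\]
Near $x=-\infty$, both $q+s-2j$ and $J$ are negative. Since $j'$ is bounded, variation of constants gives $j'<0$ there.

Suppose that $j'$ has a first zero, where necessarily $J\ge0$. Since $J\ge0$ implies $j>0$, the displayed equations keep $j'$ and $J$ positive from then on. But $q+s-2j\to A+\mu>0$, so $j''>0$ eventually. This contradicts $j'\to0$.

Thus $j$ is decreasing and positive, and $w'=b(bw-1)<0$. Finally, $\theta-\gamma_0b\le w<1/b$. Evaluating at $b=\gamma_0^{-1/2}<b_+$ gives $\theta<2\sqrt{\gamma_0}<3$.

(iii) By (ii), $p$ is concave in $b$. Hence $\gamma$ decreases and $j\le s+\gamma$. The function $q\rho p$ has the decreasing logarithmic derivative $2\gamma+j-q$, so $q\rho p/\Psi_0\ge2\gamma+j-q$. Since $d=q-j+q\rho p/\Psi_0$, we obtain
\[
d\ge\max\{2\gamma,\ q-j\},\qquad s+2d-j\ge\tfrac32d .
\]
Suppose that (iii) fails at $b=b_*$. At that point $d<mj$, and consequently
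\[
j\le2s,\qquad \gamma\le ms,\qquad q\le3s,\qquad p_b=j-s\ge-ms .
\]
By concavity, $p\le2msb_*\le2ms\sqrt{3s}<7m$ on $[0,b_*]$.

On the other hand, $g=p(j-q)\le2p$. This gives $G(b_*)\le3m$, whereas $G\ge\frac49$ on $[0,b_-/3]$. Hence $b_*>b_-/3$. Since $b_->1/\theta$, we arrive at
\[
\tfrac4{81}<\tfrac4{27}b_-\le g(b_-/3)<14m,
\]
a contradiction.
\end{proof}

For lower edges, $d\to\mu$ as $x\to\infty$, so Lemma \ref{l:low}(iii) gives $A+2\mu\ge m(s-A)$. Together with Lemma \ref{l:up}(i), this shows that every edge satisfies
\begin{equation}\label{e:unif}
s\le C(A+\mu),\qquad q_+>\tfrac23 .
\end{equation}

\subsection{Essential spectrum and the translation eigenvalue}

\begin{Lemma}[Fredholm property]\label{l:fred}
If $K$ is large, then $\mathcal L_\ell-\lambda$ is Fredholm of index zero for all $\Re\lambda\ge0$ and $\ell\in\R$.
\end{Lemma}

\begin{proof}
By Palmer's theorem \cite{pal}, the operator is Fredholm if neither end state has a mode with $\Re\nu=\eta$. The index is then constant in the half-plane, and it vanishes for large real $\lambda$. At the bare state, such modes are excluded by $0<\eta<s$.

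At the vegetated state, $\Re\nu=A/2$ means that $\nu-A=-\bar\nu$. Equation \eqref{e:disp} becomes
\[
\Lambda\Big(1-\frac{\delta q_+}{(\nu+q_+)(\nu+q_++\eps\lambda)}\Big)=-|\nu|^2\,\frac{\nu+\mu}{\nu+q_+}.
\]
The bracket is $1+\rmO(1/K)$. The last fraction lies on the circle with diameter $[r,1]$, where $r=(\eta+\mu)/(\eta+q_+)$. By \eqref{e:rates} and \eqref{e:unif}, $r\ge1/C$, so the argument of this fraction has modulus at most $\pi/2-1/C$. For large $K$, this forces $\Re\Lambda<0$.
\end{proof}

\begin{Lemma}[Simplicity]\label{l:zero}
For every $c>0$, the generalized kernel of $\mathcal L_0$ in $L^2_\eta$ is spanned by $Q'$.
\end{Lemma}

\begin{proof}
Suppose that $\mathcal L_0(B,W)=\beta Q'$, and set $V=B'+sB+W$. Then $V'=\beta(b'+\eps w')$ and $V(\infty)=0$. Hence
\[
V=\beta\big[(1-\eps s)(b-b(\infty))-\eps b'\big].
\]
Eliminating $W$ from the first equation gives
\[
\big(\rho(B'b'-Bb'')\big)'=\beta\rho b'\big[(1+\eps q)b'+(1-\eps s)q\,(b(\infty)-b)\big].
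\]
By the decay rates in Section \ref{s:lin}, $\rho(B'b'-Bb'')$ vanishes at both ends. The coefficient of $\beta$ on the right is positive, so $\beta=0$. It follows that $B$ is a multiple of $b'$ and that $V=0$.
\end{proof}

It remains to exclude eigenvalues with $\Lambda\ne0$. For both edges, we will find quantities $X,T\ge0$ and $H\in\mathbb C$ that satisfy
\begin{equation}\label{e:abs}
\Re H\ge X/C,\qquad |H|\le CX,\qquad \Lambda T+H=\rmO(N^2/K),\qquad N^2:=X+|\Lambda|T .
\end{equation}
Since $\Re\Lambda\ge0$, taking real parts gives $X\le CN^2/K$. Taking moduli then gives $|\Lambda|T\le CN^2/K$. For large $K$, we conclude that $X=T=0$.

\subsection{Upper edge --- the first Hardy inequality}\label{s:up}

Let $(B,W)$ be an eigenfunction with $\Lambda\ne0$. Set
\[
\chi=\dot B-(s+h)B,\qquad \psi=W-hB,\qquad z=(\chi-\psi)/\Lambda,\qquad Y=B+qz .
\]
From \eqref{e:ev} and \eqref{e:h}, we obtain
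\begin{gather}
\dot z=B+\delta W,\qquad \dot\chi+(q+h)\chi=\Lambda Y,\label{e:u1}\\
\dot W+(q+\delta\Lambda)W=-aB,\qquad \dot\psi+(q+\delta\Lambda)\psi=-h\chi-\delta\Lambda hB .\label{e:u2}
\end{gather}

\paragraph{Removing the translation mode.}
The translation mode corresponds to $B=p$, to
\[
z_0=b+\delta(w-\theta)=b\big(1+\delta(\gamma-s)\big),
\]
and to $Y_0=p+qz_0$. Put $\gamma_\delta=p/z_0$ and $D=B-\gamma_\delta z$, so that
\[
B=\frac{\gamma_\delta Y+qD}{q+\gamma_\delta},\qquad z=\frac{Y-D}{q+\gamma_\delta}.
\]
Using $\dot z=(1+\delta h)B+\delta\psi$ and $\dot z_0=(1+\delta h)p$, we find
\begin{equation}\label{e:u3}
\dot D+d_\delta D=\chi-\delta\gamma_\delta\psi,\qquad
Y_0\frac{\mathrm d}{\mathrm d\tau}\Big(\frac Y{Y_0}\Big)=\chi+k_\delta D+\delta q\psi,
\end{equation}
where
\[
d_\delta=(1+\delta h)\gamma_\delta-s-h,\qquad
k_\delta=\frac{q\,(q+\delta qh+s+h-2\gamma)}{q+\gamma_\delta}.
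\]
At $\delta=0$, these are the functions $d$ and $k$ of Lemma \ref{l:up}.

\paragraph{The inequality.}
Norms and inner products in this subsection refer to the weight
\[
\varpi=\frac{\rho\gamma}{q+\gamma},\qquad \dot\varpi=(k-s)\varpi .
\]
This weight is comparable to $\rme^{2\eta x}$ at $x=-\infty$ and to $\rme^{sx}$ at $x=\infty$. The only mode of the bare state with $\Re\nu>\eta$ has $\Re\nu\ge\gamma_0>s$. The eigenfunction therefore decays, as $x\to\infty$, at every rate less than $\gamma_0$. Hence all norms below are finite and all boundary terms vanish.

Let $F=\dot D+dD$. Integrating the derivative of $\varpi|D|^2$ gives
\[
2\Re\langle F,D\rangle=\int\varpi\,(s+2d-k)|D|^2 .
\]
Completing the square, we find that $H=\langle F,F+kD\rangle$ satisfies
\begin{equation}\label{e:hardy1}
\Re H=\Big\|F+\frac{k-s}2D\Big\|^2+\frac14\int\varpi\,(s^2+4sd-k^2)|D|^2 .
\end{equation}

By Lemma \ref{l:up} and \eqref{e:h}, the functions $q,\gamma,h,d,k$ are $\rmO(s)$, and $a=\rmO(s^2)$. Moreover, $q+\gamma\ge\gamma_0(\xi^2+1-\xi)\ge3s/4$. We now rescale $\tau$ by $s$. This divides $q,\gamma,h,d,k,\chi,\psi,W$ by $s$, divides $a$ and $\Lambda$ by $s^2$, and multiplies $z$ and $\delta$ by $s$. We may therefore take $s=1$ in the remaining estimates, with uniformly bounded coefficients and $|\delta|\le1/K$.

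By \eqref{e:hardy1} and Lemma \ref{l:up}(iii), the first two conditions in \eqref{e:abs} hold with
\[
X=\|F\|^2+\|D\|^2,\qquad T=\|Y\|^2 .
\]

\paragraph{The error terms.}
Since $k\le q$, the equation $\dot u+(q+\delta\Lambda)u=f$ implies
\[
\|u\|^2\le\int\varpi\,(1+2q-k)|u|^2\le2\|f\|\,\|u\| .
\]
We apply this to \eqref{e:u2}, using $\|B\|\le C(\|Y\|+\|D\|)$. For $|\Lambda|\ge1$, the equation for $W$ gives $\|\psi\|\le C\|B\|\le CN$. For $|\Lambda|\le1$, the equation for $\psi$ gives
\[
\|\psi\|\le C(\|\chi\|+|\Lambda|\,\|B\|)\le C(\|\chi\|+N).
\]
By \eqref{e:u3}, $\|\chi-F\|\le C(\|D\|+\|\psi\|)/K$. For large $K$, we conclude in both cases that
\[
\|\psi\|\le CN,\qquad \|\chi-F\|\le CN/K .
\]

Finally, \eqref{e:u1} states that $\frac{\mathrm d}{\mathrm d\tau}(\rho p\chi)=\Lambda\rho pY$. Multiplying by $\bar Y/\bar Y_0$, integrating, and using \eqref{e:u3}, we obtain
\[
\int\frac{\rho p}{\bar Y_0}\Big(\Lambda|Y|^2+\chi\,\overline{(\chi+k_\delta D+\delta q\psi)}\Big)=0 .
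\]
Here $\rho p/\bar Y_0=\varpi(1+\rmO(1/K))$ and $k_\delta=k+\rmO(1/K)$. This is the last condition in \eqref{e:abs}. Hence $Y=D=0$, so $B=0$ and then $W=0$.

\subsection{Lower edge --- the second Hardy inequality}\label{s:low}

Suppose again that there is an eigenvalue with $\Lambda\ne0$.

\paragraph{An a priori bound.}
Test the second equation of \eqref{e:ev} with $q\bar W\rme^{2\eta x}$. Since $q'\ge0$ and $|a|\le1$, this gives $\|qW\|_{L^2_\eta}\le\|B\|_{L^2_\eta}$. Now test the first equation with $\bar B\rme^{2\eta x}$. The real part gives
\[
\|(\rme^{\eta x}B)'\|_{L^2}^2+\Re\Lambda\,\|B\|_{L^2_\eta}^2\le2\|B\|_{L^2_\eta}^2,
\]
and the imaginary part then gives $|\Im\Lambda|\le2+\sqrt2s$. Thus $|\Lambda|\le C$.

\paragraph{The adjoint problem.}
By Lemma \ref{l:fred}, there is a nonzero solution $(\Phi,\Psi)\in L^2_{-\eta}$ of the transposed system
\[
\Phi''-s\Phi'+a(\Phi-\Psi)=\Lambda\Phi,\qquad -\Psi'+q(\Phi-\Psi)=\delta\Lambda\Psi .
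\]
The pair $(\Phi_0,\Psi_0)$ from \eqref{e:adj0} solves this system for $\Lambda=0$, as one checks using $\Phi_0'=j\rho p=-\rho w'$. Set
\[
v=\frac\Phi{\Phi_0},\qquad D=\frac\Phi{\Phi_0}-\frac\Psi{\Psi_0},\qquad k=j\Theta,\qquad \varpi=p\Phi_0 .
\]
Then
\[
\Lambda v=v''+(2j-2k-s)v'+a\Theta D,\qquad
F:=D'+(q/\Theta+\delta\Lambda)D=v'+\delta\Lambda v .
\]
We also have $\varpi'=(2j-s-k)\varpi$ and $(\varpi k)'=(-w'\Psi_0)'=\varpi(qj-a\Theta)$. These four identities combine to
\begin{equation}\label{e:l1}
\big(\varpi(v'-kD)\big)'=\Lambda\varpi\big(v-\delta k(v-D)\big).
\end{equation}

Norms now refer to the new weight $\varpi$. As $x\to\infty$, the functions $\Phi_0$ and $\Psi_0$ have positive limits, and $\varpi$ is comparable to $\rme^{-2\eta x}$. As $x\to-\infty$, the functions $\Phi_0$ and $\Psi_0/q$ are comparable to $\rme^{\gamma_0x}$. Moreover, $\Phi$ and $\Phi'$ decay at every rate less than $\gamma_0$, and $|\Psi|\le\int_{-\infty}^xq|\Phi|$. Thus $v$, $D$, and their derivatives grow more slowly than any exponential, while $\varpi$ decays exponentially. Again, all norms are finite and all boundary terms vanish.

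\paragraph{The inequality.}
We integrate the derivative of $\varpi j|D|^2$. Since $j'<0$ and $\Re(\delta\Lambda)\ge0$,
\[
2\Re\langle F,jD\rangle\ge\int\varpi j\,(s+2d+k)|D|^2,
\]
with $d$ as in Lemma \ref{l:low}. Let $H=\langle F-kD,F\rangle$. Completing the square and using $0<k\le j$, we obtain
\[
\Re H\ge\Big\|F-\frac{k+j}2D\Big\|^2+\frac12\int\varpi j\,(s+2d-j)|D|^2 .
\]
By Lemma \ref{l:low}(iii), the first two conditions in \eqref{e:abs} hold with
\[
X=\|F\|^2+\|jD\|^2,\qquad T=\|v\|^2 .
\]
Testing \eqref{e:l1} with $\bar v$ gives
\[
\Lambda\|v\|^2+\langle v'-kD,v'\rangle=\delta\Lambda\langle k(v-D),v\rangle .
\]
Since $k\le j<2$, $|\delta|\le1/K$, and $|\Lambda|\le C$, the right-hand side is $\rmO(N^2/K)$. Similarly, $\|v'-F\|\le CN/K$. Thus \eqref{e:abs} holds, and $v=D=0$. This contradiction completes the proof of Theorem \ref{t:s}.\qed

\subsection{Proof of Theorem \ref{t:n}}

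Constants may now depend on the edge and on $c$.

\paragraph{Linear decay.}
By regularity, Theorem \ref{t:s} also holds in $H^1_\eta$. Let $\Pi$ be the spectral projection onto $Q'$. After conjugation with $\rme^{\eta x}$, the operator $\mathcal L_0$ has bounded off-diagonal entries. Its first diagonal entry is sectorial, with resolvent $\rmO(1/|\lambda|)$ for large $\lambda$ in $\Re\lambda\ge0$. Its second diagonal entry generates the semigroup
\[
W\mapsto\exp\Big(-\int_x^{x+t/\eps}(\eta+q)\Big)\,W(x+t/\eps),
\]
whose norm on $H^1$ is at most $C\rme^{-\eta t/\eps}$. The resolvent of this entry is therefore bounded in $\Re\lambda\ge0$.

Eliminating $W$ and using a Neumann series, we bound the resolvent of $\mathcal L_0$ for large $\lambda$ in this half-plane. On $\ker\Pi$, the resolvent is then bounded in all of $\Re\lambda\ge0$. In a Hilbert space, such a bound implies exponential decay of the semigroup, by the Gearhart--Pr\"uss theorem \cite{pr}.

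\paragraph{The weighted norm.}
Let $f(U)=b^2w-b$, $\mathbf e=(1,-1/\eps)^T$, and $Q_\sigma=Q(\cdot-\sigma)$. Using the implicit function theorem, write $U=Q_{\sigma(t)}+V$ with $\Pi V=0$. Then
\[
V_t=\mathcal L_0V+\sigma_tQ_\sigma'+\mathbf e\mathcal N,\qquad
\mathcal N=f(Q_\sigma+V)-f(Q_\sigma)-f'(Q)V,
\]
and $\sigma_t$ is determined by $\Pi(\sigma_tQ_\sigma'+\mathbf e\mathcal N)=0$. As long as $|\sigma|+\|V\|_{H^1}$ is small,
\[
|\sigma_t|+\|\mathcal N\|_\eta\le C(|\sigma|+\|V\|_{H^1})\|V\|_\eta .
\]
On any such time interval, Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{e:wd}
\|V\|_\eta+|\sigma_t|\le CE_0\rme^{-\kappa t},\qquad |\sigma|\le CE_0 .
\end{equation}

\paragraph{The unweighted norm.}
Let $\mathcal L_-$ be the linearization at $U_-=Q(-\infty)$, and let $n(V)=f(U_-+V)-f'(U_-)V$. Then $V_t=\mathcal L_-V+\mathbf e\,n(V)+R$, where
\[
R=\sigma_tQ_\sigma'+\mathbf e\big[f(Q_\sigma+V)-f(Q_\sigma)-f(U_-+V)\big].
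\]
Each term of the polynomial in brackets contains a component of $V$ and a component of $Q_\sigma-U_-$. By Lemmas \ref{l:up}(i) and \ref{l:low}(i), $Q$ converges at $-\infty$ at a rate larger than $\eta$. Hence $\rme^{-\eta x}(Q_\sigma-U_-)\in H^1$, and \eqref{e:wd} gives $\|R\|_{L^1\cap H^1}\le CE_0\rme^{-\kappa t}$.

For a lower edge, $V=(B,W)$ solves
\[
B_t=B_{xx}+sB_x-B+n+R_1,\qquad \eps W_t=W_x+B-n+\eps R_2,\qquad n=B^2(\theta+W).
\]
Decreasing $\kappa$ if necessary, the first equation gives $\|B\|_{H^1}\le CE_0\rme^{-\kappa t}$. The second then gives $\|W\|_{H^1}\le CE_0$.

For an upper edge, $q_+>\frac32$ and $\eps<\frac12$, so Lemma \ref{l:const} applies to the Fourier symbol of $\mathcal L_-$. At $\omega=0$, the vector $\mathbf e$ is an eigenvector for the eigenvalue $1-q_+/\eps<0$. Its projection onto the critical mode is therefore $\rmO(\omega)$. For large $|\omega|$, the eigenvalues are $-\omega^2+\rmO(\omega)$ and $(\rmi\omega-q_+)/\eps+\mathrm o(1)$, and the eigenvectors approach the coordinate axes. Plancherel's theorem now yields
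\[
\|\rme^{\mathcal L_-t}u\|_{H^1}\le C(1+t)^{-1/4}\|u\|_{L^1\cap H^1},\qquad
\|\rme^{\mathcal L_-t}\mathbf e\,n\|_{H^1}\le C(1+t)^{-3/4}\|n\|_{L^1\cap H^1}.
\]
We also have $\|n(V)\|_{L^1\cap H^1}\le C\|V\|_{H^1}^2$ and
\[
\int_0^t(1+t-t')^{-3/4}(1+t')^{-1/2}\,\mathrm dt'\le C(1+t)^{-1/4}.
\]
Hence $M(t)=\sup_{t'\le t}(1+t')^{1/4}\|V(t')\|_{H^1}$ satisfies $M\le CE_0+CM^2$. By continuity, $M\le CE_0$ for small $E_0$.

In both cases, $|\sigma|+\|V\|_{H^1}\le CE_0$, so the smallness assumption persists for all time. By \eqref{e:wd}, $\sigma$ converges exponentially, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{t:i}}

We count zeros of $B$. Let $\lambda\in[\frac12,4]$, and write the eigenvalue problem in $\tau=-x$:
\[
\ddot B=s\dot B+(\lambda-a)B-qW,\qquad \dot W=-aB-RW,\qquad R=q+\eps\lambda .
\]
Here $|a|\le1$ and $\dot q\le0$, while $s<c_0$ and $\eps\ge1/c_0$.

Since $q_+>1/s>1+\eps(1-s)$, Lemma \ref{l:const} excludes imaginary roots $\nu$ of \eqref{e:disp} for all $\lambda>0$. As for large $\lambda$, there is therefore exactly one root with positive real part, and it is real. After clearing the denominator, \eqref{e:disp} reads
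\[
\nu(\nu-A)(\nu+\mu)-\lambda(\nu+q_+)+\eps\lambda(\nu^2-s\nu+1-\lambda)=0 .
\]
Since $q_+>\eps$, the left-hand side is negative on $[0,A]$. The root thus exceeds $A$.

Let $(B,W)$ be the corresponding solution that decays as $\tau\to-\infty$, chosen continuously in $\lambda$. Near $\tau=-\infty$, it satisfies $B>0$, $\dot B>0$, and $|RW|<B$. If it also decays as $\tau\to\infty$, it is an eigenfunction in $L^2\cap L^2_\eta$.

\paragraph{An invariant cone.}
Let $r=(B^2+\dot B^2)^{1/2}$ and $Z=RW$, so that $\dot Z=-R(Z+aB)+\dot qZ/R$. While $|Z|\le2r$, we have $|\dot r|\le9r$. At a point where $|Z|=2r$, we have $\frac{\mathrm d}{\mathrm d\tau}|Z|\le-\eps r/2$. For $\eps>36$, it follows that
\[
|qW|\le|Z|\le2r,\qquad r>0,\qquad\text{for all }\tau .
\]
In particular, all zeros of $B$ are simple.

If $\lambda$ is not an eigenvalue, the solution follows the unique growing mode of the bare state as $\tau\to\infty$. Then $B$ has no zeros for large $|\tau|$, locally uniformly in $\lambda$. In the absence of eigenvalues in $[\frac12,4]$, the number of zeros would therefore be constant on this interval.

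\paragraph{Counting zeros.}
At $\lambda=4$, the conditions $B>0$ and $\dot B=0$ imply $\ddot B\ge3B-2B>0$. Hence $B$ is increasing and has no zeros.

At $\lambda=\frac12$, consider the interval $I$ on which $60\le b\le120$. It exists for small $c_0$, because $b_+>s^{-1/2}$. By Lemma \ref{l:low}, $p<\theta<3$, and $w$ is monotone with values in $(0,\theta)$. Therefore
\[
|I|\ge20,\qquad \int_I(1-a)=2\int_I\frac{|w'|}b\le\frac1{10}.
\]
Write $(B,\dot B)=r(\sin\varphi,\cos\varphi)$. On $I$, and for small $c_0$,
\[
\dot\varphi=\cos^2\varphi+(a-\tfrac12)\sin^2\varphi-s\sin\varphi\cos\varphi+\frac{qW}r\sin\varphi
\ge\frac12-(1-a)-s-\frac{4q}\eps\ge\frac25-(1-a).
\]
Thus $\varphi$ increases by more than $\pi$, and $B$ has a zero. The two counts differ, so there is an eigenvalue in $[\frac12,4]$.\qed

\section{Discussion}\label{s:d}

We showed that edges with hyperbolic end states are stable on steep slopes, and that some of them are unstable on gentle slopes. Several questions remain.

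\paragraph{The threshold.}
We have not computed $K$ or $c_0$, and our estimates are far from sharp. We also do not know whether upper edges can be unstable when $c<K\max\{1,s\}$.

\paragraph{The onset of instability.}
A slow lower edge is stable for large $c$ and unstable for small $c$, although its scaled profile does not change. The instability originates in a long zone of sparse vegetation within the front, where the flow is too slow to keep nutrients in equilibrium with the biomass. The simulations reported in \cite{ssws} did not reveal it. Lemma \ref{l:zero} shows that no eigenvalue passes through the origin as $c$ varies. This suggests an oscillatory onset and pulsating edges, which we have not constructed.

\paragraph{Other waves and two space dimensions.}
Our theorems do not cover the passive edges on the saddle-node curve, nor bands, gaps, and periodic patterns. For the last three, $b'$ changes sign, and the weights used here are no longer positive. Nonlinear stability in the plane is also open. Theorem \ref{t:s} provides the location of the spectrum on which such a result would rest.

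\end{document}
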